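# Power series and the motivic double shuffle relations

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction. 2 Hodge–Tate structures related to paths. 3 Two morphisms. 4 Proofs of the theorems from the Introduction.

## 1 Introduction

**Abstract.** We give a short proof of Goncharov's double shuffle relations for multiple polylogarithms [G2], in their Hodge, motivic and $l$-adic versions. It covers all arguments, including the divergent ones, and it includes the comparison of the two regularizations. It rests on two observations.

1) Along a curve $(x_1t^{k_1},\dots,x_mt^{k_m})$, the framed Hodge–Tate structure of a multiple polylogarithm is determined by its power series in $t$. So identities between these series hold for the framed objects.

2) The limit of the framed object at $t=1$ is computed by cutting a path in two.

Each observation says that an explicit map between spaces of words is a morphism, and each is checked by exhibiting a path. We use no perverse sheaves, blow-ups or coproduct formulas, and no result proved in [G2].

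**1. Two product formulas.** Given positive integers $\mathbf n=(n_1,\dots,n_m)$ and variables $\mathbf x=(x_1,\dots,x_m)$, put
$$
{\rm Li}_{\mathbf n}(\mathbf x)=\sum_{0<k_1<\dots<k_m}\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}} .
$$
For a word $w=[b_1|\dots|b_n]$ and a path $\gamma$, let $\int_\gamma w$ be the iterated integral of the forms $dz/(z-b_i)$, with $b_1$ nearest to the start of $\gamma$. Consider the signed word
$$
W_{\mathbf n}(\mathbf x)=(-1)^m\,[a_1|0^{n_1-1}|\dots|a_m|0^{n_m-1}],\qquad a_i=(x_i\cdots x_m)^{-1}, \tag{1}
$$
where $0^p$ stands for $p$ zeros. Expanding the forms in geometric series gives ${\rm Li}_{\mathbf n}(\mathbf x)=\int_{[0,1]}W_{\mathbf n}(\mathbf x)$ for $0<|x_i|<1$.

The first product formula says that $\int_\gamma$ takes the shuffle product of words to the product of numbers. The second comes from multiplying the series:
$$
{\rm Li}_{\mathbf n}(\mathbf x)\,{\rm Li}_{\mathbf n'}(\mathbf x')=\sum_\sigma {\rm Li}_{\sigma(\mathbf n,\mathbf n')}(\sigma(\mathbf x,\mathbf x')). \tag{2}
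$$
Here $\sigma$ runs over the ways of interleaving the two sequences of *slots* $(n_i,x_i)$ and $(n'_j,x'_j)$, keeping the order of each. A slot of the first sequence may be merged with a slot of the second, giving $(n_i+n'_j,\,x_ix'_j)$.

Let $r$ be the number of consecutive slots equal to $(1,1)$ at the end of $(\mathbf n,\mathbf x)$. The parameters are *admissible* if $r=0$. For $0\le j\le r$, let $W^{(j)}_{\mathbf n}(\mathbf x)$ be the signed word (1) built from the first $m-j$ slots.

**2. The Hodge level.** Let $\mathcal H$ be the graded Hopf algebra of framed Hodge–Tate structures. The iterated integral of a word $w$ from $0$ to $1$ defines a class ${\rm I}^{\mathcal H}(w)\in\mathcal H$; see s. 2.2. These classes satisfy the first product formula. Put $\zeta^{\mathcal H}(n)={\rm I}^{\mathcal H}(W_n(1))$.

A unipotent variation of framed Hodge–Tate structures on a punctured disc with coordinate $\varepsilon$ specializes to a variation on the punctured tangent line at $\varepsilon=0$. The class of the latter is a polynomial over $\mathcal H$ in $T=-\log^{\mathcal H}\varepsilon$. Its fiber at $\lambda\,\partial/\partial\varepsilon$ is obtained by setting $T=-\log^{\mathcal H}\lambda$.

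**Definition 1.1** ([G2]). For $x_i\in\mathbb C^*$, let $\widehat{\rm Li}{}^{\mathcal H}_{\mathbf n}(\mathbf x)\in\mathcal H[T]$ be the specialization of the variation ${\rm I}^{\mathcal H}\bigl(W_{\mathbf n}((1-\varepsilon)\mathbf x)\bigr)$, and let ${\rm Li}^{\mathcal H}_{\mathbf n}(\mathbf x)$ be its constant term. Both are zero if some $x_i$ is zero.

**Theorem 1.2.** *The elements $\widehat{\rm Li}{}^{\mathcal H}$, and hence the elements ${\rm Li}^{\mathcal H}$, satisfy (2) for all complex arguments.*

Define polynomials $c_j(T)$ by
$$
\sum_{j\ge0}c_j(T)\,u^j=\exp\Bigl(Tu+\sum_{n\ge2}(-1)^{n-1}\,\frac{\zeta^{\mathcal H}(n)}{n}\,u^n\Bigr). \tag{3}
$$

**Theorem 1.3.** *For all $x_i\in\mathbb C^*$,*
$$
\widehat{\rm Li}{}^{\mathcal H}_{\mathbf n}(\mathbf x)=\sum_{j=0}^r {\rm I}^{\mathcal H}\bigl(W^{(j)}_{\mathbf n}(\mathbf x)\bigr)\,c_j(T). \tag{4}
$$
*In particular $\widehat{\rm Li}{}^{\mathcal H}_{\mathbf n}(\mathbf x)={\rm I}^{\mathcal H}(W_{\mathbf n}(\mathbf x))$ for admissible parameters.*

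The other regularization, $\widehat{\rm I}{}^{\mathcal H}(W)$, is the specialization of the integral from $0$ to $1-\varepsilon$. By composition of paths it equals $\sum_j{\rm I}^{\mathcal H}(W^{(j)})\,T^j/j!$. So (4) reads $\widehat{\rm Li}{}^{\mathcal H}=\mathbb L\,\widehat{\rm I}{}^{\mathcal H}$, where $\mathbb L$ is the $\mathcal H$-linear map $T^j/j!\mapsto c_j(T)$.

These two statements are Theorems 1.2 and 1.4 of [G2], restated there as Theorems 7.4 and 7.8. We keep the sign $(-1)^m$ inside $W$ throughout.

**3. The motivic and étale levels.** For a number field $F$, a word $w$ with letters in $F$ defines a class ${\rm I}^{\mathcal M}(w)$ in the Hopf algebra $\mathcal A(F)$ of framed mixed Tate motives.

Now let $F$ be any field of characteristic $\ne l$ such that $F(\mu_{l^\infty})/F$ is infinite. This condition makes the Galois modules $\mathbb Q_l(k)$ pairwise non-isomorphic, so that the Hopf algebra $\mathcal A^{\rm et}(F)$ of framed mixed Tate Galois modules is defined. It contains classes ${\rm I}^{\rm et}(w)$.

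Both families satisfy the first product formula. Define ${\rm Li}^{\mathcal M}_{\mathbf n}(\mathbf x)$ and ${\rm Li}^{\rm et}_{\mathbf n}(\mathbf x)$ by the right hand side of (4) at $T=0$, with ${\rm I}^{\mathcal H}$ replaced by ${\rm I}^{\mathcal M}$ or ${\rm I}^{\rm et}$ in (3) and (4). Set them equal to zero if some $x_i=0$.

**Theorem 1.4.** *a) Over a number field $F$, the elements ${\rm Li}^{\mathcal M}$ satisfy (2) for all arguments in $F$. Their Hodge and $l$-adic realizations are ${\rm Li}^{\mathcal H}$ and ${\rm Li}^{\rm et}$.*

*b) Over any field $F$ as above, the elements ${\rm Li}^{\rm et}$ satisfy (2) for all arguments in $F$.*

This gives Theorems 7.11 and 7.12 of [G2]. The elements are the same as there, because (2), the admissible values and ${\rm Li}_1(1)=0$ determine all the other values. To see this, multiply by ${\rm Li}_1(1)$ and use induction on $r$.

**4. Earlier work.** In [G2], relation (2) is proved for generic arguments, either by blow-ups or by a computation of the coproduct. It is then extended by a specialization theorem for perverse sheaves. A remark in s. 8.2 there notes that the power series argument seemed to have no Hodge-theoretic counterpart. Corollary 3.2 below supplies one.

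For convergent multiple zeta values, Soudères [So] gave a proof by blow-ups. The regularized relations for multiple zeta values also follow from the pentagon equation or from multiplicative convolution: see Deligne–Terasoma [DT], Furusho [F], Enriquez–Furusho [EF] and Markarian [Mk1], [Mk2]. For general arguments, Malkin [Ma] proved analogous relations for correlators. Charlton, Matveiakin, Radchenko and Rudenko [CMRR] treat (2) in a formal Hopf algebra, defined through the cobracket and specialization, for which they construct Hodge and motivic realizations; see also [R].

Closest to this paper are the confluence relations of Hirose and Sato [HS1]. They rewrite an iterated integral as an iterated integral in a parameter, pass to a regularized limit, and deduce the regularized double shuffle relations for multiple zeta values. In [HS2, Part 2] they prove that general confluence relations are motivic, through a long series of lemmas on motivic limits. Our map $S$ is this rewriting, which is also familiar from [B].

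Several other ideas are borrowed.

- Furusho [F] uses Chen's theorem to turn the series identity into an identity of words.
- Proposition 3.1 is an explicit case of the compatibility of parallel transport with Hodge structures [HZ].
- Proposition 3.3 is a form of the factorization of parallel transport at a collision of points, as in [Dr].
- The correction factor (3) is that of [G1] and [IKZ].

The contribution here is to verify the two steps directly as morphisms of Hodge–Tate structures, and to deduce all three versions of the relations from them.

**5. An example: the double logarithm.** Write $(f)$ for $d\log f$. Differentiating in $t$ gives
$$
{\rm Li}_{1,1}(xt,yt)=\int_0^t (1-yt)\circ(1-xt)+\int_0^t(1-xyt^2)\circ\Bigl(\frac{xt\,(1-yt)}{1-xt}\Bigr).
$$
Proposition 3.1 lifts this equality to the framed objects. Add the same expression with $x$ and $y$ exchanged, and add ${\rm Li}_2(xyt^2)=-\int_0^t(1-xyt^2)\circ(xyt^2)$. What remains is the shuffle product of $(1-xt)$ and $(1-yt)$. So (2) has become an instance of the first product formula, on the $t$-line.

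For $x=y=1$ we get ${\rm Li}_{1,1}(t,t)=\frac12\log^2(1-t)-\frac12{\rm Li}_2(t^2)$, which specializes to $c_2(T)$.

## 2 Hodge–Tate structures related to paths

This section recalls standard material in the form we need.

**1. Period matrices.** A Hodge–Tate structure amounts to a finite dimensional graded $\mathbb Q$-vector space $V$ together with a $\mathbb Q$-subspace $B\subset{\rm Hom}_{\mathbb Q}(V,\mathbb C)$ of *rational functionals*. The requirement is that, for a homogeneous basis $(e_p)$ of $V$, the space $B$ has a basis $(\xi_p)$ with
$$
\xi_p(e_q)=(2\pi i)^{\deg e_p}\,\delta_{pq}\quad\text{whenever }\deg e_q\le\deg e_p. \tag{5}
$$
Here $V_k={\rm Hom}(\mathbb Q(-k),{\rm Gr}^W_{2k})$, the complex vector space is split by the subspaces $W_{2k}\cap F^k=V_k\otimes\mathbb C$, and $B$ is dual to the rational structure. This gives the following criterion.

> $(*)$ A graded $\mathbb Q$-linear map $\varphi:V\to V'$ is a morphism if and only if $\xi'\circ\varphi\in B$ for all $\xi'$ in a spanning set of $B'$.

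A vector $v\in V_n$ and a linear form $f$ on $V_0$ define a class $[V,v,f]\in\mathcal H_n$. It is bilinear in $v$ and $f$, and multiplicative under tensor products. For a morphism $\varphi$ one has $[V,v,f'\circ\varphi]=[V',\varphi v,f']$.

When $V_0$ is spanned by the empty word $\emptyset$, we take $f(\emptyset)=1$ and omit $f$. Spaces of words are treated as unions of their finite dimensional parts of bounded length.

**2. Path structures.** For a finite set $\Sigma\subset\mathbb C$, let $\mathbb Q\langle\Sigma\rangle$ be the span of the words in $\Sigma$, graded by length. For functionals on words put
$$
(\xi*\xi')(w)=\sum_{w=w'w''}\xi(w')\,\xi'(w'').
$$
Composition of paths gives $\int_{\gamma\gamma'}=\int_\gamma*\int_{\gamma'}$.

A *path from $0$ to $1$* will start along a segment $[0,\rho]$, end along $[1-\rho,1]$, and avoid $\Sigma$ except possibly at its ends. Divergent integrals are regularized as usual: shorten the path by $\delta$ at the end in question and take the constant term in $\log\delta$.

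Let $\gamma_\delta$ be $\gamma$ stopped at $1-\delta$. Let $E(s)$ be the functional equal to $(\log s)^j/j!$ on the word $[1^j]$, for $j\ge0$, and to zero on all other words. Then, on each word,
$$
\int_{\gamma_\delta}=\int_\gamma*\,E(\delta)+O(\delta^{c})\quad\text{for some }c>0. \tag{6}
$$

Let $P(\Sigma)$ be $\mathbb Q\langle\Sigma\rangle$ with the span of the $\int_\gamma$ as rational functionals. Condition (5) is Chen's theorem [C]: if $g_b$ is a simple loop around $b$, the integrals over $(g_{b_1}-1)\cdots(g_{b_k}-1)\gamma$ form the required basis. This is the usual Hodge structure on the functions on the path torsor [D], [G1], and by definition
$$
{\rm I}^{\mathcal H}(w)=[P(\Sigma),w].
$$

Fix $\lambda>0$. Changing the tangent vector at $1$ from $-1$ to $-\lambda$ replaces $\int_\gamma$ by $\int_\gamma*\,E(\lambda)$. We denote the resulting structure and classes by $P_\lambda(\Sigma)$ and ${\rm I}^{\mathcal H}_\lambda(w)$. For example ${\rm I}^{\mathcal H}_\lambda([1])=\log^{\mathcal H}\lambda$.

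By $(*)$, enlarging $\Sigma$ and taking the shuffle product are morphisms. So these classes do not depend on $\Sigma$, and they satisfy the first product formula.

**3. Moving letters.** An *alphabet* is a finite set $A$ of functions of $t$, each of which is $0$ or a monomial $ct^{-k}$ with $c\in\mathbb C^*$ and $k\ge1$. Let $D\subset\mathbb C$ be a finite set containing $0$, $1$ and the zeros of all nonzero differences of elements of $A\cup\{0,1\}$.

For $t\notin D$ the letters are distinct and different from $1$. As $t$ moves in $\mathbb C-D$, a path from $0$ to $1$ in $\mathbb C-A(t)$ can be dragged along, giving a continuous family $\gamma_t$. Thus the $P(A(t))$ form a variation on the fixed space $\mathbb Q\langle A\rangle$, and such families span its flat rational functionals.

For $w=[a_1|\dots|a_n]$, the classical differential equation [G1, Theorem 2.1] reads
$$
\frac{d}{dt}\int_{\gamma_t}w(t)=\sum_{b\in D}\frac1{t-b}\int_{\gamma_t}(\partial_bw)(t),\qquad
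\partial_bw=\sum_{i=0}^n{\rm ord}_b(a_{i+1}-a_i)\,(w_i-w_{i+1}). \tag{7}
$$
Here $a_0=0$, $a_{n+1}=1$, and $w_i$ is $w$ with its $i$-th letter deleted. We put $w_0=w_{n+1}=0$ and omit the terms with $a_{i+1}=a_i$.

To derive (7), differentiate under the integral sign and integrate each $(z_i-a_i)^{-2}$ in $z_i$. The two terms with $z_i=z_{i+1}=z$ combine to $(a_{i+1}'-a_i')/\bigl((z-a_i)(z-a_{i+1})\bigr)$, which is split into partial fractions. If $0$ is a letter, start the path at $\delta$ and take constant terms.

Now let $t=1-\varepsilon$ with $\varepsilon>0$ small. Write $\approx$ for equality up to $O(\varepsilon^c)$ for some $c>0$. By (7) and induction on the length, $\int_{\gamma_t}w(t)\approx p(\log\varepsilon)$ for a polynomial $p$. For any function with such an expansion, let ${\rm reg}$ denote the value $p(\log\lambda)$.

Let $L(A)$ be $\mathbb Q\langle A\rangle$ with the span of the ${\rm reg}\int_{\gamma_t}$ as rational functionals. Condition (5) passes to the limit, since the entries it prescribes are constant.

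Equation (7) has simple poles and nilpotent residues, so the words form a basis of Deligne's canonical extension at $t=1$. Hence $L(A)$ is the limit Hodge structure, that is, the fiber of the specialization at $\lambda\,\partial/\partial\varepsilon$. Put
$$
\Lambda(w)=[L(A),w].
$$
By Definition 1.1, $\Lambda(W_{\mathbf n}(t\mathbf x))$ is the value of $\widehat{\rm Li}{}^{\mathcal H}_{\mathbf n}(\mathbf x)$ at $T=-\log^{\mathcal H}\lambda$.

## 3 Two morphisms

**1. Integration along the parameter.** For small $t$ put $G_w(t)=\int_{[0,1]}w(t)$. The form attached to a letter $ct^{-k}$ is $t^k\,dz/(t^kz-c)$, which is holomorphic at $t=0$ and vanishes there. A word consisting of $n>0$ zeros has integral $(\log 1)^n/n!=0$. So $G_w$ is a convergent power series, and it has no constant term if $w$ is a nonempty word.

Define a graded map $S:\mathbb Q\langle A\rangle\to\mathbb Q\langle D\rangle$ by
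$$
S(\emptyset)=\emptyset,\qquad S(w)=\sum_{b\in D}S(\partial_bw)\,[b],
$$
where the product is concatenation.

**Proposition 3.1.** *The map $S$ is a morphism $L(A)\to P_\lambda(D)$. Hence $\Lambda(w)={\rm I}^{\mathcal H}_\lambda(Sw)$.*

**Proof.** For small $t>0$,
$$
G_w(t)=\int_{[0,t]}S(w). \tag{8}
$$
Indeed, for a nonempty word both sides have the same derivative, by (7) and induction on the length, and both have constant term zero at $t=0$.

Let $\tau$ be a path from $0$ to $1$ in $\mathbb C-D$. Continue (8) analytically along $\tau$, up to the point $t=1-\varepsilon$. The right hand side becomes $\int_{\tau_\varepsilon}S(w)$. The left hand side becomes $\int_{\gamma_t}w(t)$, where $\gamma_t$ is the segment $[0,1]$ dragged along $\tau$. This path does not depend on $w$. Applying ${\rm reg}$ and using (6), we get
$$
\Bigl(\int_\tau*\,E(\lambda)\Bigr)\circ S={\rm reg}\int_{\gamma_t}.
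$$
This is a rational functional on $L(A)$, so $(*)$ applies. ∎

**Corollary 3.2.** *Every polynomial relation over $\mathbb Q$ between the power series $G_w$ holds between the elements $S(w)$ of the shuffle algebra $\mathbb Q\langle D\rangle$. Therefore it holds between the classes $\Lambda(w)$.*

**Proof.** Let $v$ be the value of the polynomial at the elements $S(w)$. By (8) and the first product formula, $\int_{[0,t]}v=0$ for small $t>0$. By analytic continuation, $\int_\tau v=0$ for every path $\tau$ from $0$ to $1$. By (5), these functionals separate the elements of $\mathbb Q\langle D\rangle$, so $v=0$. Now apply the algebra homomorphism ${\rm I}^{\mathcal H}_\lambda$. ∎

**2. Collision with the end point.** Let $A'\subset A$ consist of the letters with $a(1)=1$. They have the form $t^{-k}$. Put $\Sigma=A(1)\cup\{1\}$.

Let ${\rm ev}:\mathbb Q\langle A\rangle\to\mathbb Q\langle\Sigma\rangle$ evaluate the letters at $t=1$. Let $\pi:\mathbb Q\langle A\rangle\to\mathbb Q\langle A'\rangle$ be the projection killing each word that has a letter outside $A'$. Both maps commute with deconcatenation. Set
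$$
\varphi(w)=\sum_{w=w'w''}{\rm ev}(w')\otimes\pi(w'').
$$

**Proposition 3.3.** *The map $\varphi$ is a morphism $L(A)\to P(\Sigma)\otimes L(A')$. Hence*
$$
\Lambda(w)=\sum_{w=w'w''}{\rm I}^{\mathcal H}({\rm ev}\,w')\,\Lambda(\pi w''). \tag{9}
$$

**Proof.** The rational functionals of the target are spanned by the $\int_\gamma\otimes\,{\rm reg}\int_{\eta_t}$. Here $\gamma$ is a path in $\mathbb C-\Sigma$ and $\eta_t$ is a continuous family of paths in $\mathbb C-A'(t)$, all from $0$ to $1$. We will splice $\gamma$ and $\eta_t$ into one path.

In the coordinate $s=(z-1)/\varepsilon$, the letter $t^{-k}$ sits at $s=k+O(\varepsilon)$. So, up to homotopy, $\eta_t$ is the segment $[0,1-\varepsilon]$ followed by $1+\varepsilon\beta_0$, where $\beta_0$ is a fixed path from $-1$ to $0$ avoiding these integers $k$.

Put $\delta=\sqrt\varepsilon$ and write $\eta_t=\alpha\beta$, where $\alpha=[0,1-\delta]$. The path $\beta$ has length $O(\delta)$. For small $\varepsilon$, the paths $\gamma_\delta\beta$ form a continuous family in $\mathbb C-A(t)$.

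Call the integral of the absolute value of a form its *mass*. An iterated integral is bounded by the product of the masses of its forms. On a fixed initial segment $[0,\rho]$, the regularized integrals are holomorphic at $\varepsilon=0$. On the rest of $\gamma_\delta\beta$, each form $dz/(z-a(t))$ has mass $O(|\log\varepsilon|)$.

So all the integrals grow at most like a power of $|\log\varepsilon|$, and changing forms by forms of mass $O(\delta)$ does not affect them up to $\approx$. We make two such changes.

i) On $\gamma_\delta$, replace $a(t)$ by $a(1)$. This changes the form by $O(\varepsilon|z-1|^{-2})\,|dz|$, which has mass $O(\varepsilon/\delta)=O(\delta)$.

ii) On $\beta$, discard the forms with $a\notin A'$. They are bounded there, so they have mass $O(\delta)$.

Applied to the path $\alpha$, the estimate i) also gives $\int_\alpha\circ\,\pi\approx E(\delta)\circ{\rm ev}$. Using this and (6), we obtain, as functionals on $\mathbb Q\langle A\rangle$,
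$$
\begin{aligned}
\int_{\gamma_\delta\beta}
&\approx\Bigl(\int_{\gamma_\delta}\circ\,{\rm ev}\Bigr)*\Bigl(\int_\beta\circ\,\pi\Bigr)\\
&\approx\Bigl(\int_{\gamma}\circ\,{\rm ev}\Bigr)*\Bigl(\int_\alpha\circ\,\pi\Bigr)*\Bigl(\int_\beta\circ\,\pi\Bigr)
=\Bigl(\int_\gamma\otimes\int_{\eta_t}\Bigr)\circ\varphi .
\end{aligned}
$$
Hence $\bigl(\int_\gamma\otimes\,{\rm reg}\int_{\eta_t}\bigr)\circ\varphi={\rm reg}\int_{\gamma_\delta\beta}$. This is a rational functional on $L(A)$, so $(*)$ applies. ∎

## 4 Proofs of the theorems from the Introduction

If an argument in (2) is zero, both sides vanish. So we assume that all arguments are nonzero. In each computation we take an alphabet containing all the letters that occur.

**1. Proof of Theorems 1.2 and 1.3.** The ring $\mathcal H$ is an integral domain, and the elements $\log^{\mathcal H}\lambda$, $\lambda>0$, are distinct. So it suffices to prove both theorems at $T=-\log^{\mathcal H}\lambda$ for each $\lambda>0$.

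Let $W=W_{\mathbf n}(x_1t^{k_1},\dots,x_mt^{k_m})$, where all $k_i\ge1$ and $k_i=1$ for the last $r$ slots. Then $G_W={\rm Li}_{\mathbf n}(x_1t^{k_1},\dots,x_mt^{k_m})$. The final segments of $W$ with all letters in $A'$ are exactly the words $[t^{-j}|\dots|t^{-1}]$ with $0\le j\le r$. So (9) becomes
$$
\Lambda(W)=\sum_{j=0}^r{\rm I}^{\mathcal H}\bigl(W^{(j)}_{\mathbf n}(\mathbf x)\bigr)\,C_j,\qquad
C_j=\Lambda\bigl(W_{1,\dots,1}(\underbrace{t,\dots,t}_{j})\bigr). \tag{10}
$$
The right hand side does not involve the exponents $k_i$. Therefore $\Lambda(W)=\widehat{\rm Li}{}^{\mathcal H}_{\mathbf n}(\mathbf x)$ for every such choice of exponents.

Write the power series identity (2) for the arguments $t\mathbf x$ and $t\mathbf x'$. In each term, an unmerged slot has $k_i=1$. A merged slot has $n_i\ge2$, so it is not among the last $r$ slots. Thus every term is a series $G_W$ of the kind just considered, and Corollary 3.2 gives Theorem 1.2.

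It remains to compute the $C_j$. As power series,
$$
\sum_{j\ge0}{\rm Li}_{1,\dots,1}(\underbrace{t,\dots,t}_{j})\,u^j=\prod_{k\ge1}\Bigl(1+\frac{u\,t^k}{k}\Bigr)=\exp\Bigl(\sum_{n\ge1}(-1)^{n-1}\,\frac{{\rm Li}_n(t^n)}{n}\,u^n\Bigr).
$$
For $n\ge2$, formula (10) gives $\Lambda(W_n(t^n))=\zeta^{\mathcal H}(n)$. Since $S([t^{-1}])=[1]$, we have $\Lambda(W_1(t))=-\log^{\mathcal H}\lambda=T$. Corollary 3.2, applied to each coefficient in $u$, now gives $C_j=c_j(T)$. So (10) is Theorem 1.3. ∎

**2. Proof of Theorem 1.4 a).** Let $\omega$ be the canonical graded fiber functor on mixed Tate motives over a number field $F$. We use two known results.

(M1) [DG, §4]. For a finite set $\Sigma\subset F$, the functions on the motivic path torsor from $0$ to $1$, with the tangent vectors $1$ and $-1$, form an ind-object $P^{\mathcal M}(\Sigma)$ of this category. Its image under $\omega$ is the shuffle algebra $\mathbb Q\langle\Sigma\rangle$. Its Hodge realization at $\iota:F\hookrightarrow\mathbb C$ is $P(\iota\Sigma)$, and its $l$-adic realization is the corresponding object for $l$-adic paths. By definition ${\rm I}^{\mathcal M}(w)=[P^{\mathcal M}(\Sigma),w]$.

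(M2) [DG, Proposition 2.14]. A graded subspace $K\subset\omega(M)$ which is a Hodge substructure for every $\iota$ comes from a submotive of $M$.

We recall why (M2) holds. Let $\mathfrak g$ be the image of the unipotent motivic Lie algebra in ${\rm End}\,\omega(M)$. For each $\iota$, the Hodge Lie algebra has a graded image in $\mathfrak g$. If these images did not generate $\mathfrak g$, a nonzero homogeneous character of $\mathfrak g$ would kill them all. It would define a non-split extension of $\mathbb Q(0)$ by $\mathbb Q(n)$ with split Hodge realizations, contrary to Borel's theorem on the injectivity of the regulator. So they generate $\mathfrak g$, and $\mathfrak g$ preserves $K$.

The class $[M,v,f]$ is a matrix coefficient of the unipotent Tannakian group. Hence, in any mixed Tate category:

> $(**)$ $[M,v,f]=0$ if and only if $M$ has a subobject whose fiber contains $v$ and is killed by $f$.

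By (M2) and $(**)$, the map $\mathcal A(F)\to\mathcal A(F')$ is injective for a finite extension $F'/F$. So we may assume that the letters of $A$ have coefficients in $F$ and that $D\subset F$. The maps $S$, ${\rm ev}$, $\pi$ and $\varphi$ are given by algebraic rules, which are the same for every $\iota$.

Take $\lambda=1$ and define $\Lambda^{\mathcal M}(w)={\rm I}^{\mathcal M}(Sw)$. Corollary 3.2 holds for $\Lambda^{\mathcal M}$, because its first assertion is an identity between words.

To prove (9) for $\Lambda^{\mathcal M}$, consider
$$
M=P^{\mathcal M}(D)\oplus\bigl(P^{\mathcal M}(\Sigma)\otimes P^{\mathcal M}(D)\bigr),\qquad
\psi=\bigl(S,\ (1\otimes S)\circ\varphi\bigr):\mathbb Q\langle A\rangle\to\omega(M).
$$
By Propositions 3.1 and 3.3, for every $\iota$ the map $\psi$ is a morphism from $L(\iota A)$ to the Hodge realization of $M$. Its image is thus a Hodge substructure for every $\iota$, and comes from a submotive by (M2).

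The degree zero part of the image is spanned by $(\emptyset,\emptyset\otimes\emptyset)$, which is killed by $f=(1,-1)$. So $[M,\psi(w),f]=0$ by $(**)$. This is (9) for $\Lambda^{\mathcal M}$.

The argument of s. 4.1 used only Corollary 3.2, formula (9), and the value of $\Lambda(W_1(t))$. That value is now $-{\rm I}^{\mathcal M}([1])=0$. The same argument therefore shows that $\Lambda^{\mathcal M}(W_{\mathbf n}(t\mathbf x))={\rm Li}^{\mathcal M}_{\mathbf n}(\mathbf x)$ and that these elements satisfy (2). The assertion on realizations follows from (M1) and Theorem 1.3. ∎

**3. Proof of Theorem 1.4 b).** We reduce to a number field, using two further known results.

(E1) [SGA1, XIII], [D, §§10, 13, 15]. Let $Z$ be a connected regular scheme on which $l$ is invertible. Let $\Sigma\supset\{0,1\}$ be a finite set of functions on $Z$ with invertible differences. The duals of the truncated $l$-adic path spaces of $\mathbb A^1-\Sigma$, from $0$ to $1$ with tangent vectors $1$ and $-1$, form filtered lisse sheaves on $Z$, compatibly with base change. The $k$-th graded piece is a sum of copies of $\mathbb Q_l(-k)$, indexed by the words of length $k$. Over a field, these objects define ${\rm I}^{\rm et}(w)$.

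(E2) [Se, §10.6]. Let $U$ be a nonempty open subset of an affine space over a number field $K$, and let $\mathcal V$ be a lisse $\mathbb Q_l$-sheaf on $U$. There is a point $z\in U(K)$ at which ${\rm Gal}(\overline K/K)$ has the same image as $\pi_1(U)$. This is Hilbert's irreducibility theorem, combined with the openness of the Frattini subgroup of a compact $l$-adic Lie group.

Fix an instance of (2) over $F$. Its arguments generate a subgroup $\Gamma\cong\mu_N\times\mathbb Z^s$ of $F^*$. Choose generators, and identify $\Gamma$ with the group of monomials $\zeta_N^c\,y_1^{d_1}\cdots y_s^{d_s}$ in
$$
R=\mathbb Z[\zeta_N][y_1^{\pm1},\dots,y_s^{\pm1}].
$$
This gives a homomorphism $R\to F$ which is injective on the monomials.

Let $\Sigma\subset R$ consist of $0$, $1$ and all the letters $a_i$ occurring in the terms of (2). Let $Z\subset{\rm Spec}\,R$ be the open set where $l$ and the differences of distinct elements of $\Sigma$ are invertible. The given arguments define an $F$-point of $Z$.

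The letters equal to $1$ are the same at all points of $Z$. So, for each term of (2), the number $r$ is constant on $Z$. Consequently the difference of the two sides of (2) is one and the same polynomial in the classes ${\rm I}^{\rm et}(w)$ at all points of $Z$. By (E1), taking direct sums and tensor products, it is the class of the fiber of a single framed lisse sheaf $(\mathcal V,v,f)$ on $Z$.

The scheme $Z$ is normal, so $\pi_1(Z_{\mathbb Q})\to\pi_1(Z)$ is onto. By (E2) there is a point $z\in Z(\mathbb Q(\zeta_N))$ whose Galois group has the same image as $\pi_1(Z)$.

By part a), the class $[\mathcal V_z,v,f]$ is zero. By $(**)$, there is a Galois submodule of $\mathcal V_z$ whose associated graded contains $v$ and is killed by $f$. By the choice of $z$, this submodule is stable under $\pi_1(Z)$. So it extends to a lisse subsheaf of $\mathcal V$ with the same two properties. Restricting this subsheaf to the $F$-point and applying $(**)$ again, we obtain (2) in $\mathcal A^{\rm et}(F)$. ∎
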